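\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fs}{\mathfrak s}
\newcommand{\ct}{\mathrm{ct}}
\newcommand{\sfd}{\mathsf d}
\newcommand{\dd}{\mathrm d}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\T}{\mathcal T}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Area}{\mathrm{Area}}
\newcommand{\TMCP}{\mathsf{TMCP}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\sfC}{\mathsf C}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{An elementary proof of the Hawking singularity theorem\\ in Lorentzian synthetic spaces}
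\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper has two goals. The first is a short proof of the Hawking singularity theorem of Cavalletti and Mondino for spaces with the timelike measure contraction property. The proof estimates the volume of a cone from below by a geometric series. It uses no optimal maps, no disintegration and no non-branching assumption.

The second goal is to correct the constant. Under the synthetic strong energy condition $\TMCP^e(0,N)$ we recover the original bound. For $K\neq0$ and $N>1$ the original bound is false under the entropic condition $\TMCP^e(K,N)$, as one-dimensional examples show. Our proof gives a corrected bound under $\TMCP^e(K,N)$, optimal when the mean curvature bound is non-positive, and gives the original bound under Braun's condition $\TMCP(K,N)$.
\end{abstract}

\tableofcontents

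\section*{Introduction}

Hawking's theorem \cite{Haw} bounds the proper time to the future of a contracting hypersurface $V$ in a globally hyperbolic spacetime with non-negative timelike Ricci curvature. Cavalletti and Mondino \cite[Theorem 5.6]{CM} extended it to the Lorentzian geodesic spaces of Kunzinger and S\"amann \cite{KS}, as the principal application of their theory of synthetic timelike Ricci bounds. Here we derive the synthetic theorem directly from the definition of the measure contraction property.

\subsection*{Motivations}

The hypothesis $\TMCP^e(K,N)$ controls the volume lost when a set is contracted towards a point. The proof in \cite{CM} transfers this control to the individual geodesics that maximise the time separation $\tau_V$ from $V$. This takes several stages: optimality of cyclically monotone couplings, stability of optimal couplings, existence and uniqueness of optimal maps, a measurable quotient of the transport set, disintegration of the measure, and absolute continuity and curvature bounds for the conditional measures. The later synthetic proofs known to us also rest on such a decomposition into rays, and on a non-branching assumption (see Remark \ref{rem:lit}).

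The mean curvature hypothesis, however, concerns only the \emph{total} volume of a thin layer over a piece of $V$. We estimate this volume without decomposing it. As a by-product the theorem holds in branching spaces. This matters for Lipschitz spacetimes with distributional timelike Ricci bounds, which have the measure contraction property but are not known to be non-branching \cite{BSC}.

\subsection*{Outline of the content of the paper}

\subsubsection*{The statement}

Let $\ct_\kappa(r)$ be $\sqrt\kappa\cot(\sqrt\kappa\,r)$, $1/r$ or $\sqrt{-\kappa}\coth(\sqrt{-\kappa}\,r)$ according as $\kappa>0$, $\kappa=0$ or $\kappa<0$. We consider it on $(0,\pi_\kappa)$, where $\pi_\kappa:=\pi/\sqrt\kappa$ for $\kappa>0$ and $\pi_\kappa:=\infty$ otherwise. With $\inf\emptyset=\infty$, put
\begin{align*}
F(r)&:=(N-1)\,\ct_{K/(N-1)}(r), & D_{H_0,K,N}&:=\inf\{r: F(r)<-H_0\} &&(N>1),\\
F^e(r)&:=N\,\ct_{K/N}(r)-\tfrac1r, & D^e_{H_0,K,N}&:=\inf\{r: F^e(r)<-H_0\} &&(N\geq1).
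\end{align*}
The number $D_{H_0,K,N}$ is the constant of \cite[Theorem 5.6]{CM}, and it is finite exactly in the three ranges of parameters listed there.

Let $V$ have forward mean curvature at most $H_0$. With the curvature conditions imposed in both time orientations, Theorem \ref{thm:main} states that
\[
\TMCP^e(K,N)\ \Longrightarrow\ \tau_V\leq D^e_{H_0,K,N},
\qquad\quad
\TMCP(K,N)\ \Longrightarrow\ \tau_V\leq D_{H_0,K,N}.
\]
Here $\TMCP(K,N)$ is Braun's Lorentzian version \cite{Br} of the condition $\MCP(K,N)$ of Sturm \cite{St} and Ohta \cite{Oh}. The comparison with \cite[Theorem 5.6]{CM} is as follows.
\begin{itemize}
\item If $K=0$, $N>1$ and $H_0<0$, both constants equal $(N-1)/|H_0|$. If $N=1$ and $H_0<0$, then $D^e_{H_0,K,1}=0$ for every $K$, so that $I^+(V)=\emptyset$. In these cases we obtain the original theorem in full, without the non-branching assumption.
\item If $K\neq0$ and $N>1$, the original theorem asserts $\tau_V\leq D_{H_0,K,N}$ under $\TMCP^e(K,N)$. \emph{We do not prove this assertion, because it is false.} The real line with the measure $e^{-5x/2}\,\dd x$ satisfies $\TMCP^e(-3,3)$ in both orientations, and $V=\{0\}$ has mean curvature $-5/2<-\sqrt{-K(N-1)}=-\sqrt6$, yet $\tau_V$ is unbounded. Appendix \ref{app} gives a counterexample for every admissible triple $(H_0,K,N)$ with $K\neq0$, $N>1$. It also shows that $D^e_{H_0,K,N}$ is the best constant under the original hypotheses when $H_0\leq0$.
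\end{itemize}

\subsubsection*{The idea of the proof}

Let $K=0$. Suppose that the points of $E\subset V$ lie at time separation $b$ from a compact set $Z\subset\{\tau_V=b\}$. Let $B$ be the part of the layer $\{0<\tau_V<\ve\}$ near $E$, and let $\Phi$ move each point a fraction $\lambda\approx\ve/b$ of the way to $Z$. One application of $\Phi$ takes $B$ out of the layer, and further applications never bring it back. Hence the sets $C^j=B\cup\Phi(B)\cup\dots\cup\Phi^j(B)$ satisfy
\[
\mm(C^{j+1})=\mm(B)+\mm(\Phi(C^j))\geq\mm(B)+(1-\lambda)^N\,\mm(C^j).
\]
We sum the series and let $\ve\to0$. The volume over $E$ up to height $t$ is then at least $\Area(E)\int_0^t(1-r/b)^{N-1}\dd r$, and the coefficient of $t^2$ gives $H_0\geq-(N-1)/b$.

Section \ref{sec:prel} contains the definitions. The proof occupies Sections \ref{sec:contr} and \ref{sec:haw}. Beyond the properties of the framework listed in Section \ref{ss:basics}, it needs only elementary measure theory.

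\section{Preliminaries}\label{sec:prel}

\subsection{Lorentzian geodesic spaces}\label{ss:basics}

Throughout, $(X,\sfd,\mm,\ll,\leq,\tau)$ is a globally hyperbolic measured Lorentzian geodesic space, as in \cite{CM}. Thus $(X,\sfd)$ is a proper metric space, $\mm$ is a Radon measure with full support, and $\leq$ is a preorder containing $\ll$. The time separation $\tau\geq0$ is positive exactly on the pairs $x\ll y$, and $\tau(x,z)\geq\tau(x,y)+\tau(y,z)$ when $x\leq y\leq z$. We write $I^\pm$ and $J^\pm$ for futures and pasts with respect to $\ll$ and $\leq$. The \emph{reversed space} has the opposite relations and the time separation $(x,y)\mapsto\tau(y,x)$. The only further properties of this framework that we use are the following (for the last two see \cite[Theorem 3.28]{KS} and \cite[Corollary 3.8]{Min}).
\begin{itemize}
\item Any $x\ll y$ are joined by a \emph{geodesic}, that is, a continuous $\gamma:[0,1]\to X$ with $\gamma_0=x$, $\gamma_1=y$ and $\tau(\gamma_s,\gamma_t)=(t-s)\tau(x,y)$ for $s\leq t$.
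\item The function $\tau$ is finite and continuous.
\item The relation $\leq$ is closed, and $J^+(A)\cap J^-(B)$ is compact whenever $A$ and $B$ are.
\end{itemize}

For a non-empty compact set $Z$, the functions $\tau(x,Z):=\max_{z\in Z}\tau(x,z)$ and $\tau(Z,x):=\max_{z\in Z}\tau(z,x)$ are continuous. For a non-empty $V\subset X$, the function $\tau_V(y):=\sup_{x\in V}\tau(x,y)$ is lower semicontinuous, and $I^+(V)=\{\tau_V>0\}$. The reverse triangle inequality gives
\begin{align}
\tau(x,Z)&\geq\tau(x,y)+\tau(y,Z) &&\text{if }x\leq y\text{ and }\tau(y,Z)>0,\label{eq:steepZ}\\
\tau_V(y)&\geq\tau_V(x)+\tau(x,y) &&\text{if }x\leq y\text{ and }\tau_V(x)>0.\label{eq:steepV}
\end{align}
We shall pass to the limit by Fatou's lemma for sets: if the Borel sets $S_k$ lie in a common compact set, then
\begin{equation}\label{eq:fatou}
\mm(\{y: y\in S_k\text{ for infinitely many }k\})\geq\limsup_{k\to\infty}\mm(S_k).
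\end{equation}

\subsection{Timelike measure contraction properties}

Let $\fs_\kappa$ solve $\fs''+\kappa\fs=0$, $\fs(0)=0$, $\fs'(0)=1$, so that $\ct_\kappa=\fs_\kappa'/\fs_\kappa$. Set $\sigma_\kappa^{(t)}(\theta):=\fs_\kappa(t\theta)/\fs_\kappa(\theta)$ for $0<\theta<\pi_\kappa$, and $\sigma_\kappa^{(t)}(\theta):=\infty$ for $\theta\geq\pi_\kappa$. The entropy of a compactly supported probability measure is $\Ent(\mu):=\int\rho\log\rho\,\dd\mm$ if $\mu=\rho\,\mm$, and $+\infty$ if $\mu$ is not absolutely continuous.

A \emph{contraction of $\mu_0$ to $z$} is the family $(\mu_t)_{t\in[0,1]}$ of the laws of $\gamma_t$, where $\gamma$ is a random geodesic such that $\gamma_0$ has law $\mu_0$ and $\gamma_1=z$. These are the $\ell_p$-geodesics from $\mu_0$ to $\delta_z$ of \cite{CM}, for any $p\in(0,1)$.

\begin{definition}[$\TMCP^e(K,N)$ \cite{CM} and $\TMCP(K,N)$ \cite{Br}]
Let $K\in\R$ and $N\geq1$. The space satisfies $\TMCP^e(K,N)$ if, for every $z\in X$, every compactly supported probability measure $\mu_0$ of finite entropy concentrated on $I^-(z)$ has a contraction to $z$ with
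\begin{equation}\label{eq:TMCPe}
e^{-\Ent(\mu_t)}\geq\sigma_{K/N}^{(1-t)}\big(\|\tau(\cdot,z)\|_{L^2(\mu_0)}\big)^N\,e^{-\Ent(\mu_0)},\qquad t\in[0,1).
\end{equation}
For $N>1$, it satisfies $\TMCP(K,N)$ if the same holds with \eqref{eq:TMCPe} replaced by
\begin{equation}\label{eq:TMCP}
\int\rho_t^{1-1/N}\dd\mm\geq\int\Big[(1-t)\,\sigma_{K/(N-1)}^{(1-t)}\big(\tau(\cdot,z)\big)^{N-1}\Big]^{1/N}\rho_0^{1-1/N}\,\dd\mm,
\end{equation}
where $\rho_t$ is the density of the absolutely continuous part of $\mu_t$.
\end{definition}

In \cite{Br}, \eqref{eq:TMCP} is also required for all larger values of $N$. We do not need this, and we apply either condition only to uniform measures on compact subsets of $I^-(z)$.

\subsection{Mean curvature bounds for achronal FTC sets}

From now on $V\subset X$ is a non-empty Borel set which is \emph{achronal} (no two of its points are related by $\ll$) and \emph{future timelike complete} (FTC): for $z\in I^+(V)$, the set $J^-(z)\cap V$ has compact closure in $V$. Since $J^-(z)$ is closed, $J^-(z)\cap V$ is then itself compact. For a Borel set $E\subset V$ define
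\begin{align*}
\T(E)&:=\{y:\ x\ll y\ll z\text{ and }\tau(x,y)+\tau(y,z)=\tau_V(z)\text{ for some }x\in E,\ z\in X\},\\
V_{t,E}&:=\T(E)\cap\{\tau_V\leq t\},\\
\Area(E)&:=\inf_{U\supset E\text{ open in }X}\ \limsup_{\ve\downarrow0}\frac{\mm(U\cap\{0<\tau_V<\ve\})}{\ve}.
\end{align*}
So $\T(E)$ consists of the interior points of the geodesics that start in $E$ and realise $\tau_V$. It is a projection of a Borel set, hence $\mm$-measurable.

\begin{definition}[Upper bound on the mean curvature]\label{def:H}
The set $V$ has \emph{forward mean curvature at most $H_0\in\R$} if there is a non-negative Radon measure $\cH$ on $V$ such that, for every compact $E\subset V$:
\begin{enumerate}
\item[(a)] $\cH(E)\leq\Area(E)$;
\item[(b)] if $\cH(E)=0$, then $\mm(\T(E))=0$;
\item[(c)] $\displaystyle\liminf_{t\downarrow0}\frac{\mm(V_{t,E})-t\,\cH(E)}{t^2/2}\leq H_0\,\cH(E)$.
\end{enumerate}
\end{definition}

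\begin{remark}[The hypothesis of \cite{CM} implies Definition \ref{def:H}]\label{rem:compare}
The hypothesis in \cite[Definition 5.2]{CM} is phrased in terms of the following data, on a timelike non-branching space. The set $\T(V)$ is partitioned into rays $r\mapsto f_r(\alpha)$, $\alpha\in Q$, parametrised by $\tau_V$ and starting at $f_0(\alpha)\in V$. In these coordinates $\mm=h(\alpha,r)\,\dd r\,\qq(\dd\alpha)$ on $\T(V)$, with $h(\alpha,\cdot)$ continuous up to $r=0$. Put $\fa(f_r(\alpha)):=f_0(\alpha)$ and $\cH_0:=(f_0)_\sharp(h(\cdot,0)\,\qq)$. The hypothesis is that $\cH_0$ is Radon, that $(f_0)_\sharp\qq$ is absolutely continuous with respect to $\cH_0$, and that
\[
\liminf_{t\downarrow0}\frac{\mm(\{y\in\T(V):\tau_V(y)\leq t\phi(\fa(y))\})-t\int\phi\,\dd\cH_0}{t^2/2}\leq H_0\int\phi^2\,\dd\cH_0
\]
for all bounded Borel $\phi\geq0$ on $V$ with compact support.

We check (a)--(c) for $\cH=\cH_0$. A ray starting in $E$ stays for some time in any open $U\supset E$. Fatou's lemma therefore gives
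\[
\liminf_{\ve\downarrow0}\frac{\mm(U\cap\{0<\tau_V<\ve\})}{\ve}\geq\int_{f_0^{-1}(E)}h(\alpha,0)\,\qq(\dd\alpha)=\cH_0(E),
\]
which proves (a). Next, for $y\in\T(V)$ there is only one $x\in V$ with $\tau(x,y)=\tau_V(y)$. Indeed, geodesics from two such points to $y$ could be prolonged by the same segment beyond $y$, and would branch backwards. Hence $\T(E)=\fa^{-1}(E)$. Now (b) follows from the absolute continuity, and (c) is the case $\phi=\chi_E$. The rays and their densities play no further role in our proof.
\end{remark}

\begin{remark}[On condition (b)]
In \cite[Definition 5.2]{CM} the absolute continuity of $(f_0)_\sharp\qq$ is written out for lower bounds and is not repeated for the analogous upper bounds. It is used in the proof given there, and it has to be read as part of the hypothesis. Indeed, $X=[0,\infty)$ with $\mm=x^2\,\dd x$ satisfies $\TMCP^e(0,3)$ in both orientations (Lemma \ref{lem:1d}). For $V=\{0\}$ one has $\cH_0=0$ and the second variation inequality holds for every $H_0$, although $\tau_V$ is unbounded.
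\end{remark}

\section{Contraction towards compact sets}\label{sec:contr}

For a non-empty compact set $Z$, a compact set $A\subset I^-(Z)$ and $\lambda\in(0,1)$, let
\[
\Phi^Z_\lambda(A):=\big\{y:\ \tau(x,y)=\lambda\,\tau(x,Z)\text{ and }\tau(y,Z)=(1-\lambda)\,\tau(x,Z)\text{ for some }x\in A\big\}.
\]
This is a closed subset of $J^+(A)\cap J^-(Z)$, hence compact, and it lies in $I^-(Z)$. We write $\Phi^z_\lambda$ when $Z=\{z\}$. Curvature enters only through the following property.

\begin{definition}[Contraction with exponent $n$ at distance $b$]
Let $n\in\R$ and $b>0$. The space satisfies $\sfC(n,b)$ if there is $\delta\in(0,\min\{1,b\})$ such that
\[
\mm(\Phi^z_\lambda(A))\geq(1-\lambda)^n\,\mm(A)
\]
for all $z\in X$, all $\lambda\in(0,\delta)$ and all compact $A\subset\{|\tau(\cdot,z)-b|<\delta\}$.
\end{definition}

\begin{lemma}[The exponent]\label{lem:exp}
The condition $\TMCP^e(K,N)$ implies $\sfC(n,b)$ for $0<b<\pi_{K/N}$ and $n>1+bF^e(b)$. The condition $\TMCP(K,N)$ implies $\sfC(n,b)$ for $0<b<\pi_{K/(N-1)}$ and $n>1+bF(b)$.
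\end{lemma}

\begin{proof}
Let $g(r):=\fs_{K/N}(r)^N$ in the first case and $g(r):=r\,\fs_{K/(N-1)}(r)^{N-1}$ in the second. The assumption reads $n>b\,g'(b)/g(b)$, so $r^{-n}g(r)$ is decreasing near $b$. Hence, for $\delta$ small,
\[
g((1-\lambda)\theta)/g(\theta)\geq(1-\lambda)^n\qquad\text{whenever }|\theta-b|<\delta,\ 0<\lambda<\delta.
\]
We may assume $\mm(A)>0$, and we contract the uniform measure $\mu_0$ on $A$ to $z$. The measure $\mu_\lambda$ is concentrated on $S:=\Phi^z_\lambda(A)$. By Jensen's inequality, $e^{-\Ent(\mu_\lambda)}\leq\mm(S)$ and $\int\rho_\lambda^{1-1/N}\dd\mm\leq\mm(S)^{1/N}$. So either of \eqref{eq:TMCPe} and \eqref{eq:TMCP} gives $\mm(S)\geq(1-\lambda)^n\mm(A)$.
\end{proof}

\begin{lemma}[From points to compact sets]\label{lem:sets}
Assume $\sfC(n,b)$, with constant $\delta$. Let $Z$ be non-empty and compact, let $\lambda\in(0,\delta)$, and let $A\subset\{|\tau(\cdot,Z)-b|<\delta\}$ be compact. Then
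\[
\mm(\Phi^Z_\lambda(A))\geq(1-\lambda)^n\,\mm(A).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} The case $Z=\{z_1,\dots,z_k\}$.\\
Let $i(x)$ be the least index $i$ with $\tau(x,z_i)=\tau(x,Z)$. This is a Borel function of $x$. Let $x\in A$, $i=i(x)$ and $y\in\Phi^{z_i}_\lambda(\{x\})$. For every $j$ with $\tau(y,z_j)>0$,
\[
\tau(y,z_j)\leq\tau(x,z_j)-\tau(x,y)\leq\tau(x,z_i)-\tau(x,y)=\tau(y,z_i),
\]
and the second inequality is strict if $j<i$. As $\tau(y,z_i)>0$, it follows that $i(y)=i$ and $y\in\Phi^Z_\lambda(\{x\})$. Consequently, for any compact sets $A_i\subset A\cap\{i(\cdot)=i\}$, the sets $\Phi_\lambda^{z_i}(A_i)$ are pairwise disjoint subsets of $\Phi^Z_\lambda(A)$. Thus $\mm(\Phi^Z_\lambda(A))\geq(1-\lambda)^n\sum_i\mm(A_i)$, and inner regularity gives the claim.

\smallskip
\textbf{Step 2.} The general case.\\
Take increasing finite sets $Z_k\subset Z$ with dense union. Then $\tau(\cdot,Z_k)\uparrow\tau(\cdot,Z)$, uniformly on compact sets by Dini's theorem. So Step 1 applies to $A$ and $Z_k$ for large $k$. The sets $\Phi^{Z_k}_\lambda(A)$ lie in the compact set $J^+(A)\cap J^-(Z)$. If $y$ belongs to infinitely many of them, the corresponding points $x_k\in A$ subconverge to some $x\in A$, and the two defining equalities pass to the limit. Hence $y\in\Phi^Z_\lambda(A)$, and we conclude by \eqref{eq:fatou}.
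\end{proof}

\section{The singularity theorem}\label{sec:haw}

\subsection{A lower bound on the volume over a subset of $V$}

\begin{proposition}[Cone volume estimate]\label{prop:cone}
Assume $\sfC(n,b)$, with constant $\delta$. Let $Z\subset\{\tau_V=b\}$ and $E\subset V\cap\{\tau(\cdot,Z)=b\}$ be non-empty compact sets. Then
\[
\mm(V_{t,E})\geq\Area(E)\int_0^t\Big(1-\frac rb\Big)^{n-1}\dd r\qquad\text{for all }t\in(0,\delta).
\]
\end{proposition}

\begin{proof}
Write $u:=\tau(\cdot,Z)$ and let $U_k$ be the open $1/k$-neighbourhood of $E$. We may assume $\Area(E)>0$. Fix $0<a<\Area(E)$. By inner regularity there are $\ve_k\in(0,1/k)$ and compact sets
\[
B_k\subset U_k\cap\{0<\tau_V<\ve_k\}\qquad\text{with}\qquad\mm(B_k)\geq a\,\ve_k.
\]
Since $u$ is continuous and equals $b$ on $E$, we have $\max_{B_k}|u-b|\to0$. In particular $b_k:=\min_{B_k}u\to b$ and $\lambda_k:=\ve_k/b_k\to0$. We consider only $k$ so large that
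\begin{equation}\label{eq:large}
\lambda_k<\delta,\qquad(1-t/b)\,b_k>b-\delta,\qquad\max\nolimits_{B_k}u<b+\delta.
\end{equation}

\textbf{Step 1.} Stacking the layers.\\
Fix $k$ and write $\lambda=\lambda_k$. Define compact sets
\[
B^0:=B_k,\qquad B^{j+1}:=\Phi^Z_\lambda(B^j),\qquad C^j:=B^0\cup\dots\cup B^j.
\]
By induction and the reverse triangle inequality, for each $y\in B^j$ there is $x\in B_k$ with
\begin{equation}\label{eq:anc}
x\leq y,\qquad u(y)=(1-\lambda)^ju(x),\qquad\tau(x,y)\geq u(x)-u(y).
\end{equation}
By \eqref{eq:steepV}, $\tau_V(y)>\tau(x,y)$. So every $B^j$ lies in $I^+(V)$, and for $j\geq1$ we have $\tau_V>\lambda b_k=\ve_k$ on $B^j$. Therefore $\Phi^Z_\lambda(C^j)=B^1\cup\dots\cup B^{j+1}$ is disjoint from $B^0$.

Let $\ell$ be the largest integer with $(1-\lambda)^\ell\geq1-t/b$. By \eqref{eq:large} and \eqref{eq:anc}, $|u-b|<\delta$ on $C^\ell$. Lemma \ref{lem:sets} gives, for $j<\ell$,
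\[
\mm(C^{j+1})=\mm(B^0)+\mm(\Phi^Z_\lambda(C^j))\geq a\,b_k\lambda+(1-\lambda)^n\,\mm(C^j).
\]
With $S_k:=C^\ell$ and $s_j:=(1-\lambda)^j$, it follows that
\[
\mm(S_k)\geq a\,b_k\,\lambda\sum_{j=0}^\ell(1-\lambda)^{jn}=a\,b_k\sum_{j=0}^\ell s_j^{\,n-1}(s_j-s_{j+1}).
\]
The last sum is a Riemann sum of mesh $\lambda_k$. Hence
\begin{equation}\label{eq:Sk}
\liminf_{k\to\infty}\mm(S_k)\geq a\,b\int_{1-t/b}^1s^{n-1}\,\dd s=a\int_0^t\Big(1-\frac rb\Big)^{n-1}\dd r.
\end{equation}

\textbf{Step 2.} Passing to the limit.\\
Let $y$ belong to infinitely many $S_k$. Then $\tau_V(y)>0$. The points $x_k\in B_k$ given by \eqref{eq:anc} subconverge to some $x\in E$, and in the limit
\[
u(y)\geq b-t>0,\qquad\tau(x,y)+u(y)\geq b.
\]
Choose $z\in Z$ with $\tau(y,z)=u(y)$. By \eqref{eq:steepV},
\[
b=\tau_V(z)\geq\tau_V(y)+\tau(y,z)\geq\tau(x,y)+\tau(y,z)\geq b.
\]
So equality holds throughout, and $0<\tau(x,y)=\tau_V(y)=b-u(y)\leq t$. This shows that $y\in V_{t,E}$. All the $S_k$ lie in the compact set $J^+(\overline{U_1})\cap J^-(Z)$. The claim follows from \eqref{eq:fatou} and \eqref{eq:Sk}, on letting $a\uparrow\Area(E)$.
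\end{proof}

\subsection{Hawking's theorem in possibly branching spaces}

\begin{theorem}[Hawking singularity theorem]\label{thm:main}
Let $(X,\sfd,\mm,\ll,\leq,\tau)$ be a globally hyperbolic measured Lorentzian geodesic space. Let $V\subset X$ be a Borel achronal FTC set with forward mean curvature at most $H_0\in\R$, and let $K\in\R$.
\begin{enumerate}
\item If $X$ and its reversed space satisfy $\TMCP^e(K,N)$ with $N\in[1,\infty)$, then $\tau_V\leq D^e_{H_0,K,N}$.
\item If $X$ and its reversed space satisfy $\TMCP(K,N)$ with $N\in(1,\infty)$, then $\tau_V\leq D_{H_0,K,N}$.
\end{enumerate}
The same bound holds for the length of every timelike geodesic starting on $V$. In particular, in case 1 with $H_0<0$, we have $\tau_V\leq(N-1)/|H_0|$ if $K=0$, and $I^+(V)=\emptyset$ if $N=1$.
\end{theorem}

\begin{proof}
We prove 1; for 2, replace $F^e$ by $F$. Suppose that $\tau_V(z_0)>D^e_{H_0,K,N}$ for some $z_0$. Then there is $b<\tau_V(z_0)$ with $F^e(b)<-H_0$, and we can choose $n$ with
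\begin{equation}\label{eq:n}
1+bF^e(b)<n<1-bH_0.
\end{equation}
By Lemma \ref{lem:exp}, $X$ and its reversed space satisfy $\sfC(n,b)$, with a common constant $\delta$.

\smallskip
\textbf{Step 1.} Choice of $Z$ and $E$.\\
The set $W:=J^-(z_0)\cap V$ is compact, and $\tau_V=\tau(W,\cdot)$ on $J^-(z_0)$. Hence
\[
Z:=J^-(z_0)\cap\{\tau_V=b\}
\]
is a closed subset of $J^+(W)\cap J^-(z_0)$, and so it is compact.

Suppose that $y\leq z_0$, $x\in W$ and $\tau(x,y)=\tau_V(y)>b$, and let $\gamma$ be a geodesic from $x$ to $y$. By \eqref{eq:steepV}, $\tau_V(\gamma_s)=\tau(x,\gamma_s)=s\,\tau_V(y)$ for $s\in(0,1]$. So $\gamma$ meets $Z$, and $x$ belongs to the compact set
\[
E:=\{x'\in W:\tau(x',Z)=b\}.
\]
The case $y=z_0$ shows that $Z$, $E$ and the open set $O:=I^-(z_0)\cap\{b<\tau(W,\cdot)<b+\delta\}$ are all non-empty.

\smallskip
\textbf{Step 2.} We show that $\cH(E)>0$.\\
Since $\mm$ has full support, there is a compact $A\subset O$ with $\mm(A)>0$. Fix $\lambda\in(0,\delta)$ and apply Lemma \ref{lem:sets} in the reversed space, with target $W$. We obtain a set of positive measure of points $w$ such that, for some $y\in A$,
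\[
\tau(w,y)=\lambda\,\tau_V(y),\qquad\tau(W,w)=(1-\lambda)\,\tau_V(y).
\]
For such a $w$, choose $x\in W$ with $\tau(x,w)=\tau(W,w)$. Then $x\ll w\ll y$ and $\tau(x,w)+\tau(w,y)=\tau_V(y)$, which forces $\tau(x,y)=\tau_V(y)>b$. By Step 1, $x\in E$, and so $w\in\T(E)$. Thus $\mm(\T(E))>0$, and Definition \ref{def:H}(b) gives $\cH(E)>0$.

\smallskip
\textbf{Step 3.} Conclusion.\\
By Proposition \ref{prop:cone} and Definition \ref{def:H}(a),
\[
\mm(V_{t,E})\geq\cH(E)\Big(t-\frac{n-1}{b}\,\frac{t^2}{2}+o(t^2)\Big)\qquad\text{as }t\downarrow0.
\]
Since $0<\cH(E)<\infty$, Definition \ref{def:H}(c) gives $-(n-1)/b\leq H_0$. This contradicts \eqref{eq:n}, and the bound on $\tau_V$ is proved.

A geodesic $\gamma$ with $\gamma_0\in V$ has length $\tau(\gamma_0,\gamma_1)\leq\tau_V(\gamma_1)$. The last assertions hold because $F^e(r)=(N-1)/r$ if $K=0$, and $F^e(r)\to0$ as $r\downarrow0$ if $N=1$.
\end{proof}

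\begin{remark}[Related literature]\label{rem:lit}
The synthetic theorem, and the definition of mean curvature through the second variation of volume, are due to Cavalletti and Mondino \cite{CM}. Later variants treat variable curvature bounds \cite{BM}, volume incompleteness \cite{Br2}, different bounds in the two time orientations \cite{Ak}, and asymptotic expansion \cite{CM26}. Counterparts for metric measure spaces are in \cite{Ke,BKMW}. All of these use needle decompositions under a non-branching hypothesis. On manifolds with metrics of low regularity one can instead regularise the metric; see \cite{KRSV} and its references.

Several of our ingredients are known. The use of Jensen's inequality in Lemma \ref{lem:exp} is the usual derivation of Brunn--Minkowski inequalities \cite{St,CM}. Approximating a target by finitely many points, as in Lemma \ref{lem:sets}, is a standard way to exploit measure contraction; see \cite{BC,CH} and \cite[Section 3.4]{CM}. In our case the disjointness of the pieces comes from the classical fact that Voronoi cells are star-shaped. Comparing $\tau_V$ with $b-\tau(\cdot,Z)$ is in the spirit of Calabi's barriers \cite{Ca}. The step that replaces localisation, and that we have not seen elsewhere, is the iteration in Proposition \ref{prop:cone}.
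\end{remark}

\appendix
\section{Appendix - The optimal constant under $\TMCP^e(K,N)$}\label{app}

This appendix is not needed for Theorem \ref{thm:main}. It shows that the constant in part 1 cannot be replaced by the one in part 2.

The partial fraction expansion
\begin{equation}\label{eq:pf}
r\,\ct_\kappa(r)=1-2\sum_{j\geq1}\frac{\kappa r^2}{j^2\pi^2-\kappa r^2}
\end{equation}
shows that $\kappa\mapsto\ct_\kappa(r)$ is strictly concave on $(-\infty,\pi^2/r^2)$. This has two consequences. First, $\log\sigma_\kappa^{(t)}(1)=-\int_t^1\ct_\kappa(r)\,\dd r$ is convex in $\kappa<\pi^2$. Second, since $\frac KN=\frac1N\cdot0+\frac{N-1}N\cdot\frac K{N-1}$,
\begin{equation}\label{eq:strict}
F^e>F\quad\text{on }(0,\pi_{K/(N-1)}),\qquad\text{if }K\neq0\text{ and }N>1.
\end{equation}

A closed interval $I\subset\R$, with its usual order and $\tau(x,y)=\max\{y-x,0\}$, is a timelike non-branching, globally hyperbolic Lorentzian geodesic space. We give it a measure $\mm=h\,\dd x$, where $h$ is continuous on $I$, and positive and $C^1$ in the interior.

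\begin{lemma}[A criterion in dimension one]\label{lem:1d}
Suppose that $|x-y|<\pi_{K/N}$ for all $x,y\in I$, and that
\begin{equation}\label{eq:1d}
-F^e(z-x)\leq(\log h)'(x)\leq F^e(x-w)\qquad\text{for all }w<x<z\text{ in }I.
\end{equation}
Then the space and its reversed space satisfy $\TMCP^e(K,N)$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat one orientation. For an interior point $x<z$, put $\theta:=z-x$ and $x_t:=x+t\theta$. By \eqref{eq:1d}, for $t\in[0,1)$,
\[
\frac{\dd}{\dd t}\log\big[(1-t)h(x_t)\big]\geq-\frac1{1-t}-\theta F^e((1-t)\theta)=\frac{\dd}{\dd t}\log\big[\fs_{K/N}((1-t)\theta)^N\big].
\]
Hence $(1-t)h(x_t)\geq\sigma^{(1-t)}_{K/N}(\theta)^Nh(x)$. Let $\mu_t=\rho_t\mm$ be the image of $\mu_0=\rho_0\mm$ under $x\mapsto x_t$. Then $\rho_t(x_t)(1-t)h(x_t)=\rho_0(x)h(x)$, and so
\[
\Ent(\mu_t)\leq\Ent(\mu_0)-N\int\log\sigma^{(1-t)}_{K/N}(z-x)\,\mu_0(\dd x).
\]
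The function $\log\sigma^{(1-t)}_{K/N}(\theta)=\log\sigma^{(1-t)}_{K\theta^2/N}(1)$ is convex in $\theta^2$. Jensen's inequality now gives \eqref{eq:TMCPe}.
\end{proof}

\begin{proposition}[Counterexamples and sharpness]\label{prop:ex}
Let $K\neq0$, $N>1$ and $D_{H_0,K,N}<\infty$. There are $X$ and $V$ satisfying all the hypotheses of \cite[Theorem 5.6]{CM}, hence those of Theorem \ref{thm:main}(1), with
\[
\sup\tau_V=L:=\min\{D^e_{H_0,K,N},\,\pi_{K/(N-1)}\}>D_{H_0,K,N}.
\]
If $H_0\leq0$, then $L=D^e_{H_0,K,N}$.
\end{proposition}

\begin{proof}
Write $D$ and $D^e$ for the two constants. We have $D<\pi_{K/(N-1)}$, and $F^e>F\geq-H_0$ on $(0,D]$ by \eqref{eq:strict}. By continuity $D^e>D$, so $L>D$. If $K<0$, then $L=D^e$. If $K>0$ and $r=\pi_{K/(N-1)}$, the term $j=1$ of \eqref{eq:pf} gives $rF^e(r)\leq N-1-2N(N-1)<0$. So again $L=D^e$ when $H_0\leq0$.

We take $V=\{0\}$ in an interval $I$ as above. There is a single ray, and the measure of Remark \ref{rem:compare} is $\cH_0=h(0)\delta_0$. Expanding $\int_0^{t\phi(0)}h\,\dd x$ to second order, we see that the mean curvature hypothesis of \cite{CM} holds if $h$ is $C^1$ up to $0$, $h(0)>0$ and $(\log h)'(0)\leq H_0$.

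\smallskip
\textbf{Case 1:} $L=\infty$.\\
Then $K<0$, $H_0<0$ and $F^e\geq-H_0$ everywhere. So $I=\R$ and $h(x)=e^{H_0x}$ satisfy \eqref{eq:1d}, and $(\log h)'(0)=H_0$.

\smallskip
\textbf{Case 2:} $L<\infty$.\\
Then $D^e<\pi_{K/N}$. The derivative $(F^e)'(r)=r^{-2}-N\fs_{K/N}(r)^{-2}$ is negative near $0$ and changes sign at most once. Since $F^e\geq-H_0$ on $(0,D^e]$ and $F^e<-H_0$ at some later point, $F^e$ is decreasing on $(0,D^e]$. Take
\[
I=[0,L],\qquad h(x)=\frac{\fs_{K/N}(L-x)^N}{L-x},\qquad\text{so that}\quad(\log h)'(x)=-F^e(L-x).
\]
Then $(\log h)'(0)\leq H_0$, and the first inequality in \eqref{eq:1d} holds by monotonicity. For the second, put $r=x-w$, $r'=L-x$ and $\kappa=K/(N-1)$. Then $r+r'\leq\pi_\kappa$, and by \eqref{eq:strict}
\[
F^e(r)+F^e(r')\geq F(r)+F(r')=(N-1)\,\frac{\fs_\kappa(r+r')}{\fs_\kappa(r)\,\fs_\kappa(r')}\geq0.\qedhere
\]
\end{proof}

\begin{remark}[An explicit example]
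Let $K=-3$, $N=3$ and $H_0=-5/2$. Then $H_0<-\sqrt6$, so $D_{H_0,K,N}<\infty$. The inequality $F^e(r)=3\coth r-1/r\geq5/2$ is equivalent to $(2-r)(e^{2r}-1)\leq12r$. This is clear for $r\geq2$, while for $r\leq2$
\[
(2-r)(e^{2r}-1)=4r+\sum_{j\geq2}\frac{2^{j-1}(4-j)}{j!}\,r^j\leq4r+2r^2+\tfrac23r^3\leq12r.
\]
So Case 1 applies, and gives the example in the Introduction.
\end{remark}

\begin{remark}[The source of the discrepancy]
The proof of \cite[Theorem 4.18]{CM} first obtains an inequality along rays with the coefficients $\sigma_{K/N}$. It converts this into the $\MCP(K',N)$ inequality on short intervals, for $K'<K$, and then appeals to a local-to-global property. That property holds for curvature-dimension conditions on an interval, but it fails for the measure contraction property; see \cite[Remark 5.6]{St} and \cite[Section 8.3]{Oh2}. For $K=0$ the two families of coefficients agree and the step is not needed. Our examples concern only $\TMCP^e(K,N)$, and say nothing against results proved under timelike curvature-dimension conditions.
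\end{remark}

\end{document}
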